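# A short proof that Steiner rooted orientation is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérczi, Hörsch, Imolay and Schwarcz proved that the following problem can be solved in time $f(k,t)\,n^{O(1)}$: orient a graph so that there are $k$ arc-disjoint paths from a root to each of $t$ terminals. Their proof uses the Erdős–Pósa property of directed cycles, three Ramsey-type theorems and an algorithm for topological minors. We give a short proof that needs only Menger's theorem and textbook graph algorithms. It applies directly to arbitrary pairwise demands, gives an explicit $f$, and decides feasibility in linear time for fixed $k$ and $t$.

## 1. Introduction

Let $G=(V,E)$ be an undirected multigraph with $n$ vertices and $m$ edges. We are given *demands* $(r_i,s_i,k_i)$ for $i=1,\dots,t$, where $r_i,s_i\in V$ and $1\le k_i\le k$. An orientation of $G$ is *feasible* if, for each $i$, it contains $k_i$ arc-disjoint directed $r_i$–$s_i$ paths. Paths of different demands may share arcs. We call $G$ *feasible* if it has a feasible orientation.

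*Steiner Rooted $k$-Orientation with $t$ Terminals* is the special case in which all $r_i$ coincide and all $k_i$ equal $k$. The general case is called *$R$-Orientation*.

### Previous results

Király and Lau [7] introduced the rooted problem and proved it NP-complete. Frank, Király and Király [4] had earlier proved $R$-Orientation NP-hard. Bérczi, Hörsch, Imolay and Schwarcz [1] showed that the rooted problem remains NP-hard for every fixed $k\ge2$, and also for every fixed $t\ge4$. Their main theorem [1, Theorem 1.1] is that it can be solved in time $f(k,t)\,n^{O(1)}$. They deduce that $R$-Orientation can be solved in time $g(\alpha)\,n^{O(1)}$, where $\alpha=\sum_i k_i$ [1, Corollary 1.2].

To my knowledge, theirs is the only previous proof. It has three stages.

1. It reduces to instances in which every vertex other than the root and the terminals has degree three.
2. It bounds the size of a minimal feasible instance of this kind. This uses the Erdős–Pósa theorem for directed cycles [11], Ramsey's theorem, the sunflower lemma, the Erdős–Szekeres theorem, arguments from network coding [8], and an induction on $k$.
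3. It searches for each minimal instance as a rooted topological minor, using [3].

The resulting $f$ is computable, but no explicit bound is stated.

### What is new

We give an elementary proof of the following stronger statement.

**Theorem 1.** *Feasibility can be decided deterministically in time*
$$2^{2^{O(kt\log(2kt))}}\cdot(n+m).$$
*If $G$ is feasible, a feasible orientation can be found in additional time $O(kt\cdot nm)$.*

As noted in [1], no more than $k$ parallel arcs in one direction are ever needed, so one may assume $m\le kn^2$. Thus Theorem 1 contains the main theorem of [1]. It also contains the corollary, since we may take $k,t\le\alpha$.

The proof uses none of the three stages above. It runs as follows.

* An edge that lies in no inclusion-minimal cut of size at most $4kt$ between two demand endpoints can be contracted without changing the answer (Section 3).
* Contracting a suitable set of such edges leaves a graph that can be swept from left to right through cuts of bounded size (Section 4).
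* Dynamic programming along this sweep solves the problem (Section 5).

The first step is the main new idea. The second is an edge version of the treewidth reduction of Marx, O'Sullivan and Razgon [9]; see [5] for a version in Eulerian digraphs. We prove it from scratch, without treewidth. The proof borrows the recursion along chains of cuts from [9] and from flow-augmentation [6], and the use of strong components of a residual graph from Picard and Queyranne [10]. The plan of retaining only the small cuts and then applying dynamic programming was used for a different routing problem in [2].

We do not reprove the hardness results of [1]. Its bound on the size of minimal instances is neither used nor reproved.

## 2. Preliminaries

For $X\subseteq V$, let $\delta(X)$ be the set of edges of $G$ with exactly one end in $X$, and let $d(X)=|\delta(X)|$. In a digraph $D$, let $d_D^+(X)$ be the number of arcs leaving $X$. Paths do not repeat vertices.

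We use two textbook facts [12] about distinct vertices $r,s$ of a digraph $D$.

* **Menger's theorem.** There are $\ell$ arc-disjoint $r$–$s$ paths if and only if $d_D^+(X)\ge\ell$ whenever $r\in X$ and $s\notin X$. The paths can be found by $\ell$ augmentations, each taking linear time.
* **Flow decomposition.** Suppose that, in a set of arcs, out-degree minus in-degree equals $\ell$ at $r$, equals $-\ell$ at $s$, and is zero elsewhere. Then the set contains $\ell$ arc-disjoint $r$–$s$ paths.

We also use the fact that the strong components of a digraph can be listed in linear time in *topological order*, meaning that all arcs between different components point forward.

If the ends of some demand lie in different components of $G$, then $G$ is infeasible. Otherwise the components can be treated separately. **So assume that $G$ is connected.**

When we contract an edge, we discard loops, and the demands follow their endpoints. A demand with $r_i=s_i$ is always met, by paths of length zero.

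From now on, we call all the vertices $r_i$ and $s_i$ *terminals*, and we put
$$c=4kt.$$
A *terminal bond* is a set $X\subseteq V$ such that each of $G[X]$ and $G[V\setminus X]$ is connected and contains a terminal. It is *small* if $d(X)\le c$. An edge is *irrelevant* if it belongs to $\delta(X)$ for no small terminal bond $X$.

## 3. Irrelevant edges can be contracted

We reroute the demands around an irrelevant edge one at a time. If this fails, some cut has few ways out, and all its other edges carry paths inward. But a path cannot keep entering a set without leaving it, so the whole cut must be small.

**Lemma 2.** *If $e$ is irrelevant, then $G$ is feasible if and only if $G/e$ is feasible. A feasible orientation of $G/e$ can be converted into one of $G$ in time $O(ktm)$.*

*Proof.* Contraction turns arc-disjoint paths into arc-disjoint walks, so it preserves feasibility.

Conversely, take a feasible orientation of $G/e$ and choose $k_i$ arc-disjoint paths for each demand $i$. By inserting $e$ where necessary, turn these into a family $\mathcal P_i$ of $k_i$ paths from $r_i$ to $s_i$ in $G$. The families satisfy the following condition.

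> $(\ast)$ Each edge other than $e$ is used by at most one path of each family, and all paths using it traverse it in the same direction.

For $i=1,\dots,t$ in turn, we replace $\mathcal P_i$ by $k_i$ paths from $r_i$ to $s_i$ that avoid $e$, while maintaining $(\ast)$. At the end no path uses $e$. Directing the used edges along their paths, and the others arbitrarily, then gives a feasible orientation of $G$.

Consider step $i$, where we may assume $r_i\ne s_i$. Form a digraph $M$ from $G-e$ as follows. Direct every edge used by a current path, of any family, along that path. Replace every unused edge by two opposite arcs.

Suppose that $M$ has $k_i$ arc-disjoint $r_i$–$s_i$ paths. Whenever their union contains both arcs of one edge, delete these two arcs. Flow decomposition then gives $k_i$ edge-disjoint paths in $G-e$. Taking them as the new $\mathcal P_i$ maintains $(\ast)$.

It remains to show that $M$ has such paths. Suppose not. By Menger's theorem there is a set $X$ with
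$$r_i\in X,\qquad s_i\notin X,\qquad d_M^+(X)<k_i. \tag{1}$$

*We may assume that $X$ is a terminal bond.* First replace $X$ by the component of $G[X]$ containing $r_i$. Then add to $X$ all components of $G-X$ except the one containing $s_i$. Neither operation creates a new arc leaving $X$, so (1) still holds. Since $G$ is connected, each added component has a neighbour in $X$. Hence both sides are now connected.

*We have $e\in\delta(X)$.* Otherwise, by $(\ast)$, the current paths of $\mathcal P_i$ would leave $X$ along $k_i$ distinct arcs of $M$, contrary to (1).

*The bond $X$ is small.* Call an edge of $\delta(X)$ an *exit* if it is $e$ or gives rise to an arc of $M$ leaving $X$. By (1) there are at most $k$ exits. By the definition of $M$, the current paths leave $X$ only through exits, and every other edge of $\delta(X)$ is used by some current path to enter $X$.

Each family uses $e$ at most $k$ times and every other exit at most once. So its paths leave $X$ at most $2k-1$ times in total. A path enters $X$ at most once more than it leaves $X$. So the paths of each family enter $X$ at most $3k-1$ times in total. Therefore
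$$d(X)\le k+t(3k-1)\le c.$$

Thus $e\in\delta(X)$ for a small terminal bond $X$, a contradiction.

The conversion consists of $O(t)$ flow computations with at most $k$ augmentations each, which gives the time bound. ∎

A small terminal bond of $G/e$ lifts to a small terminal bond of $G$ with the same cut edges. So irrelevant edges remain irrelevant after a contraction, unless they are discarded as loops. Applying Lemma 2 at most $n-1$ times gives the following.

**Corollary 3.** *If $Z$ is a set of irrelevant edges, then $G$ is feasible if and only if $G/Z$ is feasible. A feasible orientation of $G/Z$ can be converted into one of $G$ in time $O(kt\cdot nm)$.*

## 4. Ordering the vertices

Let $(U_1,\dots,U_q)$ be an ordered partition of a set $U\subseteq V$. For $0\le a\le q$, its *$a$-th cut* is the set of edges between $U_1\cup\dots\cup U_a$ and $U_{a+1}\cup\dots\cup U_q$. Its *width* is the largest size of one of these cuts. A set $X$ *splits* a set $L$ if both $L\cap X$ and $L\setminus X$ are nonempty.

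**Lemma 4.** *In time $c^{O(c)}(n+m)$ one can compute an ordered partition of $V$ of width $c^{O(c)}$ such that no small terminal bond splits any part.*

Restricting an ordered partition to a subset does not increase its width. We need two further observations about width.

**(W1)** *If an ordered partition has width at most $w$, and each part is replaced by an ordered partition of that part of width at most $w'$, then the result has width at most $2w+w'$.*

Indeed, consider a new cut passing through the old part $U_a$. Each of its edges lies in the old $(a-1)$-th cut, in the old $a$-th cut, or in the corresponding cut of the partition of $U_a$.

The *product* of ordered partitions $\pi_1,\dots,\pi_N$ of $U$ is defined as follows. Give each vertex the $N$-tuple of indices of the parts containing it. Group together vertices with equal tuples, and order the groups lexicographically. The product refines each factor. For $N=0$ it is $(U)$.

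**(W2)** *A product of $N$ ordered partitions of width at most $w$ has width at most $2Nw$.*

Indeed, the product arises from $\pi_1$ by replacing each part with the product of the restrictions of $\pi_2,\dots,\pi_N$ to that part. Apply (W1) and induction on $N$.

*Proof of Lemma 4.* Let $D_0$ be obtained from $G$ by replacing every edge with two opposite arcs. Then $d_{D_0}^+(Y)=d(Y)$ for all $Y\subseteq V$. A digraph *of level $j$* is one obtained from $D_0$ by $j$ successive reversals of directed paths.

Reversing a $u$–$v$ path decreases $d^+(Y)$ by exactly one if $u\in Y$ and $v\notin Y$, and does not decrease it otherwise. Hence a digraph $D$ of level $j\le c$ satisfies
$$d(Y)\le d_D^+(Y)+c\qquad\text{for all }Y\subseteq V.$$
No arc leaves a final segment of a topological order. Consequently:

> $(\ast\ast)$ If $D$ has level at most $c$, then its strong components, in any topological order, form an ordered partition of width at most $c$.

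In particular, each strong component $L$ has $d(L)\le2c$. Call a vertex of $L$ a *port* if it is a terminal or has a neighbour in $G$ outside $L$. Then $L$ has at most $2t+2c\le3c$ ports.

**The procedure.** The following procedure takes a digraph $D$ of level $j\le c$ and a strong component $L$ of $D$. It returns an ordered partition of $L$.

> $\mathrm{Order}(D,L,j)$:
>
> 1. If $j=c$, return $(L)$.
> 2. For each ordered pair $(u,v)$ of distinct ports of $L$:
>    * obtain $D_{uv}$ from $D$ by reversing a directed $u$–$v$ path in $D[L]$;
>    * list the strong components $L_1,\dots,L_q$ of $D_{uv}[L]$ in topological order;
>    * let $\pi_{uv}$ be the concatenation of $\mathrm{Order}(D_{uv},L_a,j+1)$ for $a=1,\dots,q$.
> 3. Return the product of all the $\pi_{uv}$.

To see that the recursive calls are valid, list the strong components of $D$ in topological order and replace $L$ by $L_1,\dots,L_q$. In $D_{uv}$, each set in the new list is strongly connected, and all arcs between different sets point forward. So this is a topological order of the strong components of $D_{uv}$. By $(\ast\ast)$, it also follows that $(L_1,\dots,L_q)$ has width at most $c$.

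We show that $\mathrm{Order}(D_0,V,0)$ has the required properties.

**No part is split.** We prove the following by downward induction on $j$: a terminal bond $X$ with $d_D^+(X)\le c-j$ splits no part of $\mathrm{Order}(D,L,j)$. The case $j=0$ is the assertion we need.

We may assume that $X$ splits $L$. Since $D[L]$ is strongly connected, we then have $d_D^+(X)\ge1$, and so $j<c$.

Take a path in $G[X]$ from a vertex of $L\cap X$ to a terminal. It either ends in $L$ or leaves $L$, and in both cases it contains a port $u\in X$. The same argument in $G[V\setminus X]$ gives a port $v\notin X$. For this pair,
$$d_{D_{uv}}^+(X)=d_D^+(X)-1\le c-(j+1).$$
By induction, $X$ splits no part of $\pi_{uv}$. The returned partition refines $\pi_{uv}$, so $X$ splits none of its parts either.

**Width.** Define $w_c=0$ and $w_j=18c^2(2c+w_{j+1})$ for $j<c$. A call at level $j$ returns a partition of width at most $w_j$. Indeed, by induction and (W1), each $\pi_{uv}$ has width at most $2c+w_{j+1}$. There are at most $9c^2$ pairs $(u,v)$, so (W2) gives the bound.

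Since $w_j+2c\le19c^2(w_{j+1}+2c)$, we obtain
$$w_0\le2c\,(19c^2)^c=c^{O(c)}.$$

**Time.** Put $\mathrm{vol}(L)=\sum_{v\in L}(1+\deg_G v)$. A call needs only $D[L]$ and the edges of $G$ incident with $L$. Computing the product by radix sort, it takes time $O(c^2\,\mathrm{vol}(L))$, excluding recursive calls. The sets passed to its recursive calls have total volume at most $9c^2\,\mathrm{vol}(L)$. The recursion has depth at most $c$, so the total time is $c^{O(c)}(n+m)$. ∎

## 5. Proof of Theorem 1

**Contraction.** Compute the ordered partition of Lemma 4, of width at most $w=c^{O(c)}$. Let $Z$ be the set of edges with both ends in the same part. No small terminal bond splits a part, so all edges of $Z$ are irrelevant. By Corollary 3, it suffices to solve the problem on $H=G/Z$.

The graph $H$ inherits an ordered partition $(W_1,\dots,W_q)$, with $q\le n$, in which every edge joins two different parts. Its cuts $C_0,\dots,C_q$ are those of the original partition. Thus $|C_a|\le w$ for all $a$, and $C_0=C_q=\emptyset$.

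An edge between $W_a$ and $W_b$, where $a<b$, belongs to exactly the cuts $C_a,\dots,C_{b-1}$. In particular, every edge incident with $W_a$ lies in $C_{a-1}\cup C_a$.

**Labels.** A *label* of an edge consists of a direction and a subset of $\{1,\dots,t\}$, which records the demands using the edge. A labelling *balances* a vertex $v$ if, for each $i$, the arcs whose label contains $i$ satisfy
$$\text{out-degree}(v)-\text{in-degree}(v)=k_i\,(\mathbf 1_{v=r_i}-\mathbf 1_{v=s_i}).$$

A feasible orientation of $H$, together with its paths, gives a labelling that balances every vertex. Conversely, by flow decomposition, the directions in any such labelling form a feasible orientation.

**Dynamic programming.** Build a digraph with layers $0,\dots,q$. The nodes of layer $a$ are the labellings of $C_a$. Join a node of layer $a-1$ to a node of layer $a$ if the two labellings agree on $C_{a-1}\cap C_a$ and together balance every vertex of $W_a$.

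Each edge of $H$ lies in a nonempty interval of consecutive cuts. Hence the paths from layer $0$ to layer $q$ correspond exactly to the labellings of $H$ that balance every vertex.

Each layer has at most $2^{(t+1)w}$ nodes. We can therefore build this digraph and search it in time $2^{O(tw)}n$. Since $w=c^{O(c)}$ and $c=4kt$, the total time to decide feasibility is
$$2^{2^{O(kt\log(2kt))}}\cdot(n+m).$$

If a path exists, it gives a feasible orientation of $H$. Corollary 3 converts this into a feasible orientation of $G$ in additional time $O(kt\cdot nm)$. ∎
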